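# Optimal last-iterate convergence of MOCCA for nonconvex composite functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The MOCCA algorithm of Barber and Sidky minimizes $\mathsf F(Kx)+\mathsf G(x)$ when both terms may be nonconvex and nondifferentiable. Under restricted strong convexity with tolerance $\varepsilon$, the known guarantees bound the error of an averaged iterate by $O(t^{-1/2}+\varepsilon)$ after $t$ steps. We prove that, if one step size parameter grows linearly, the last iterate has error $O(t^{-1}+\varepsilon)$, with no inner loop, averaging or restarts. The only curvature assumption is an approximate error bound for the overall objective, and $K$ may be nonlinear. A matching lower bound shows that this rate is optimal, and a second example shows that fixed step sizes cannot attain it. On a bounded domain we also prove, with no curvature assumption, that every limit point is critical.

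## 1 Introduction

We study the minimization over $x\in\mathbb R^d$ of

$$\Phi(x)=\mathsf F(K(x))+\mathsf G(x),\tag{1}$$

where neither $\mathsf F$ nor $\mathsf G$ needs to be convex or differentiable. The map $K:\mathbb R^d\to\mathbb R^m$ is continuously differentiable, and the main case is linear, $K(x)=Kx$.

For linear $K$, Barber and Sidky [1] introduced the mirrored convex/concave (MOCCA) algorithm. Their main theorem concerns a version that averages over inner loops of growing length. Under restricted convexity and smoothness conditions with tolerance $\tau$, on a domain of radius $R$, its distance to a critical point after $t$ steps in total is

$$O\big(t^{-1/2}+\tau R\big).\tag{2}$$

They later removed the inner loop [2], obtaining the same order for the running average of the iterates. Here we replace $t^{-1/2}$ by the optimal order $t^{-1}$, for the last iterate and under a weaker curvature assumption.

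### 1.1 MOCCA with varying step sizes

**Local convex approximations.** Let $\mathcal D=\mathsf{dom}(\mathsf G)$. For each $v\in\mathsf{dom}(\mathsf F)$ and $z\in\mathcal D$ we are given closed proper convex functions $\mathsf F_v$ and $\mathsf G_z$. They have the same domains as $\mathsf F$ and $\mathsf G$, and approximate them near $v$ and $z$. We write $\mathsf F_v^*$ for the convex conjugate and $\|\cdot\|$ for the Euclidean norm. The symbol $\partial$ denotes the regular (Fréchet) subdifferential, and $x$ is *critical* if $0\in\partial\Phi(x)$.

**Algorithm 1.** Choose $x_0\in\mathcal D$, $v_0\in\mathsf{dom}(\mathsf F)$, $w_0\in\mathbb R^m$ and positive numbers $\lambda_t$. Put $\theta_t=\lambda_{t-1}/\lambda_t$. For $t=0,1,2,\dots$, compute

$$\begin{cases}
x_{t+1}=\arg\min_x\big\{\langle\nabla K(x_t)x,w_t\rangle+\mathsf G_{x_t}(x)+\frac{\lambda_t}2\|x-x_t\|^2\big\},\\
\bar u_{t+1}=K(x_{t+1})+\theta_{t+1}\big(K(x_{t+1})-K(x_t)\big),\\
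w_{t+1}=\arg\min_w\big\{-\langle\bar u_{t+1},w\rangle+\mathsf F^*_{v_t}(w)+\frac1{2\lambda_{t+1}}\|w-w_t\|^2\big\},\\
v_{t+1}=\bar u_{t+1}-(w_{t+1}-w_t)/\lambda_{t+1}.
\end{cases}\tag{3}$$

Optimality in the $w$ update gives the mirroring relation

$$w_t\in\partial\mathsf F_{v_{t-1}}(v_t)\qquad(t\ge1).\tag{4}$$

#### 1.1.1 Special cases and step sizes

For linear $K$ and constant $\lambda_t$, (3) is Algorithm 1 of [1]. Its diagonal step size matrices $\Sigma,\mathrm T$ are recovered by running (3) in the variables $\mathrm T^{-1/2}x$, $\Sigma^{1/2}v$ and $\Sigma^{-1/2}w$. In the original variables, the step sizes are then $\mathrm T/\lambda_t$ and $\lambda_{t+1}\Sigma$.

Our main choice is $\lambda_t=\lambda_0+\gamma t$. Schedules of this type, with this $\theta_t$, were introduced by Chambolle and Pock [4] for convex $\mathsf F$ and strongly convex $\mathsf G$. For nonlinear $K$, extrapolating the values of $K$ follows Hamedani and Aybat [10]. Our contribution is the analysis.

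#### 1.1.2 Preview of theoretical results

In the following comparison, $\varepsilon$ is the tolerance in the curvature assumption.

| Result | Error | Output | Curvature assumption |
|---|---|---|---|
| [1, Theorem 2] | $t^{-1/2}+\varepsilon$ | inner loop averages | balanced matrix bounds on $\mathsf F$ and $\mathsf G$ |
| [2, Theorem 1] | $t^{-1/2}+\varepsilon$ | running average | restricted strong convexity of an augmented Lagrangian |
| Theorem 2 below | $t^{-1}+\varepsilon$ | last iterate | error bound for $\Phi$ alone |

Corollary 1 gives the new rate under the hypotheses of [1], and Proposition 1 shows that it is optimal there. Theorem 3 gives the same rate under the curvature condition of [2], allowing constraints inside $\mathsf F$. Theorem 1 shows that limit points are critical without assuming, as [1, Theorem 1] does, that the iterates converge.

#### 1.1.3 Outline of paper

Section 2 gives examples and Section 3 reviews earlier work. The results are stated in Section 4 and the theorems are proved in Section 5. Section 6 discusses what remains open. The appendices prove the lemmas, the corollary and the lower bounds.

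## 2 Applications

### 2.1 Errors in variables and nonconvex total variation

For regression with noisy covariates and a penalty $\nu\|Kx\|_1$, the hypotheses of [1] are checked in [1, Section 4.2.3]. Corollary 1 therefore applies. It reduces the number of steps needed for an accuracy $\epsilon\gg\tau R$ from $O(\epsilon^{-2})$ to $O(\epsilon^{-1})$.

A logarithmic total variation penalty has the form $\mathsf F(u)=\nu(\|u\|_1+h(u))$, where $\nabla h$ is bounded and Lipschitz. Linearizing $h$ gives approximations $\mathsf F_v$ that satisfy Assumption 2 below with $\Gamma=0$.

### 2.2 Convexity that appears only after composition

A motivating scenario in [1] is that $x\mapsto\mathsf F(Kx)$ is convex although $\mathsf F$ is not. For an example, identify $\mathbb R^2$ with $\mathbb C$ and take

$$\mathsf F(u_1,u_2)=|u_2-u_1^2|-\tfrac12|u_1|^2,\qquad Kx=(x/2,0),\qquad\mathsf G=0.$$

Then $\Phi(x)=|x|^2/8$. Define $\mathsf F_v$ by linearizing $u_1^2$ and $|u_1|^2$ at $v_1$. Assumptions 2 and 3 below hold with $x^\star=0$, $w^\star=0$, $\beta=3/2$, $D=1$, $\Gamma=3$, $\mu=1/4$ and $\varepsilon=0$, so Theorem 2 gives $|x_t|=O(1/t)$. Section 3.2 shows that the condition of [2] fails here at zero tolerance.

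## 3 Background: rates for convex and nonconvex composite functions

### 3.1 Convex $\mathsf F$

For linear $K$ and strongly convex $\mathsf G$, the rate $O(1/t)$ in distance is due to Chambolle and Pock [4]. Clason, Mazurenko and Valkonen [5] extend it to nonlinear $K$, in general locally. They take $\mathsf F,\mathsf G$ convex and impose a growth condition at a fixed dual solution. Regularity of the full primal/dual problem can give linear convergence, as in Fercoq [9] and, locally for polyhedral $\mathsf F$, in Xie, Yang and Li [18]. Proposition 1 excludes a uniform linear rate in our setting.

The prox-linear method converges linearly under an error bound [7], but each step is itself a composite convex problem. Solving these by an accelerated inner method, as in [8], can be expected to give the order $1/t$ for a nested scheme.

### 3.2 Nonconvex $\mathsf F$

Möllenhoff, Strekalovskiy, Moeller and Cremers [13] treat semiconvex $\mathsf F$ whose concavity is dominated by the strong convexity of $\mathsf G$. The closest work to ours is [2]. For problem (1) with linear $K$, the quadratic form of its hypotheses amounts to

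$$\langle x-x^\star,\xi+K^\top w^\star\rangle+\langle u-Kx^\star,\zeta-w^\star\rangle\ge\mu\|x-x^\star\|^2-\sigma\|u-Kx\|^2-\varepsilon^2\tag{5}$$

for all $x,u$ and all $\xi\in\partial\mathsf G(x)$, $\zeta\in\partial\mathsf F(u)$.

This asks one multiplier $w^\star$ to certify curvature in every direction, which can fail even when $\Phi$ is strongly convex. In Section 2.2, take $x=2y$, $u=(y,y^2)$ and $\zeta=(-y,0)$. The left side of (5) is $-|y|^2-\langle w_2^\star,y^2\rangle$. After replacing $y$ by $iy$ if necessary, it is at most $-|y|^2$. With $\varepsilon=0$ the right side is at least $-\sigma|y|^4$, so (5) fails for small $y$, whatever $w^\star$ and $\sigma$ are.

Without curvature assumptions, stationarity rates of order $t^{-1/3}$ are known, in various measures, for several other methods. These include inexact prox-linear steps [8] (up to logarithms), variable smoothing [3], a modified ADMM [11], and a single-loop minimax method [22]. We claim no novelty for that exponent. Xu, Li and Pong [19] obtain local rates for variable smoothing under the Kurdyka–Łojasiewicz property.

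Our proof builds on two known ideas. Davis and Drusvyatskiy [6] use the Moreau envelope as a potential for model-based methods. Shamir and Zhang [17], and Zamani and Glineur [20], control a last iterate by comparing it with earlier iterates. The moving average in our potential also resembles the proximal center of Zhang and Luo [21], although ours appears only in the proof.

## 4 Theoretical results

**Assumption 1.** For some $\kappa<1$ we have $\|K(x)-K(z)\|\le\kappa\|x-z\|$ on $\mathcal D$. Also, $0\le\lambda_{t+1}-\lambda_t\le1$ for all $t$.

For Lipschitz $K$, the first condition can be arranged by rescaling.

**Assumption 2.** The function $\mathsf F$ is finite on $\mathbb R^m$, and $\Phi$ is lower semicontinuous and attains its minimum $\Phi_{\min}$. There are $\beta,\varepsilon,D,\Gamma\ge0$, $x^\star\in\mathcal D$ and $w^\star\in\mathbb R^m$ such that, for all $x,z\in\mathcal D$, $u,v\in\mathbb R^m$ and $w\in\partial\mathsf F_v(u)$,

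$$\begin{cases}
|\mathsf F(u)-\mathsf F_v(u)|\le\beta\|u-v\|^2,\\
|\mathsf G(x)-\mathsf G_z(x)|\le\beta\|x-z\|^2+\varepsilon^2,\\
|\langle w,K(x)-K(z)-\nabla K(z)(x-z)\rangle|\le\beta\|x-z\|^2,
\end{cases}\tag{6}$$

and

$$\|w-w^\star\|\le D+\Gamma\big(\|u-K(x^\star)\|+\|v-K(x^\star)\|\big).\tag{7}$$

The last line of (6) is automatic for linear $K$. It also holds if $\nabla K$ is Lipschitz and the $\mathsf F_v$ are uniformly Lipschitz. The constant $D$ allows for nondifferentiability of $\mathsf F$. We measure the initialization by

$$\mathsf{Init}=\|x_0-x^\star\|+\|x_1-x^\star\|+\|v_0-K(x^\star)\|+\|w_0-w^\star\|.$$

### 4.1 Convergence to critical points

Let $\mathsf{Gap}(x)$ be the distance from $(x,0)$ to the graph of $\partial\Phi$.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold with $\varepsilon=0$, and that $\mathcal D$ is bounded. Put $\bar D=D+\Gamma\operatorname{diam}(\mathcal D)$.*

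*(a) There are $\lambda_{\min},C$, depending only on $\kappa,\beta,\Gamma$, such that if $\lambda_0\ge\lambda_{\min}$, then for all $n\ge1$,*

$$\sum_{t=1}^n\frac{\mathsf{Gap}(x_{t+1})^2}{\lambda_t}\le C\Big(\Phi(x^\star)-\Phi_{\min}+\mathsf{Init}^2+\bar D^2+\bar D^2\sum_{t=1}^n\lambda_t^{-3}\Big).$$

*(b) If $\sum_t\lambda_t^{-1}=\infty$ and $\sum_t\lambda_t^{-3}<\infty$, then for any $\lambda_0>0$, every limit point of $(x_t)$ is critical.*

Part (b) includes the linear schedule. For large $n$, taking $\lambda_t\equiv n^{1/3}$ in (a) gives $\min_{t\le n}\mathsf{Gap}(x_{t+1})=O(n^{-1/3})$.

### 4.2 Rates of convergence

#### 4.2.1 An approximate error bound

**Assumption 3.** There is $\mu>0$ such that, with $x^\star$ and $\varepsilon$ as in Assumption 2,

$$\|x-x^\star\|\le\|g\|/\mu+\varepsilon\qquad\text{for all }x\in\mathcal D,\ g\in\partial\Phi(x).\tag{8}$$

This condition does not depend on how $\Phi$ is split into terms. It follows from restricted strong convexity at the single point $x^\star$, in the style of Loh and Wainwright [12]:

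$$\langle g,x-x^\star\rangle\ge\mu\big(\|x-x^\star\|^2-\varepsilon^2\big).\tag{9}$$

Indeed, if $r=\|x-x^\star\|>\varepsilon$, then (9) gives $r\|g\|\ge\mu r(r-\varepsilon)$.

#### 4.2.2 Main guarantee

**Theorem 2.** *Suppose that Assumptions 1–3 hold. There are $\lambda_{\min},C<\infty$ and $\delta\in(0,1]$, depending only on $\kappa,\beta,\Gamma,\mu$, with the following property. If $\lambda_0\ge\lambda_{\min}$ and $\lambda_{t+1}-\lambda_t\le\delta$ for all $t$, then for all $t\ge1$,*

$$\|x_t-x^\star\|\le C\Big(\mathsf{Init}\cdot\exp\Big\{-2\delta\sum_{s=1}^{t-1}\frac1{\lambda_s}\Big\}+\frac D{\lambda_t}+\varepsilon\Big).\tag{10}$$

*In particular, if $\lambda_t=\lambda_0+\gamma t$ with $0<\gamma\le\delta$, then*

$$\|x_t-x^\star\|\le C\Big(\mathsf{Init}\cdot\frac{\lambda_1^2}{\lambda_t^2}+\frac D{\gamma t}+\varepsilon\Big).\tag{11}$$

*Remark 1.* A constant $\lambda$ is allowed, so (10) also bounds the last iterate of the unmodified MOCCA algorithm. If $D=0$, it gives linear convergence down to the level $\varepsilon$. For a large fixed horizon $n$, the choice $\lambda=\delta n/\log n$ gives error $O(\log n/n+\varepsilon)$.

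*Remark 2.* The schedule $\lambda_t=(t+3)/\log(t+3)$ uses no knowledge of $\beta,\Gamma,\mu$. It satisfies the hypotheses from some iteration onward, and so gives error $O(\log t/t)+C\varepsilon$.

#### 4.2.3 The setting of Barber and Sidky

We recall the hypotheses of [1, Theorem 2]. Here $K$ is linear, $\|\cdot\|_{\sf restrict}$ is a norm, $\|y\|_A^2=y^\top Ay$, and $\Lambda_{\sf F},\Theta_{\sf F},\Lambda_{\sf G},\Theta_{\sf G}\succeq0$.

- **(S1)** $\mathsf F-\mathsf F_v$ and $\mathsf G-\mathsf G_z$ are given by differentiable functions whose gradients vanish at $v$ and $z$, respectively.
- **(S2)** $\langle u'-u,\partial\mathsf F_v(u')-\partial\mathsf F_v(u)\rangle\ge\|u'-u\|^2_{\Lambda_{\sf F}}$ and $|\langle y,\nabla(\mathsf F-\mathsf F_v)(u)\rangle|\le\frac12(\|y\|^2_{\Theta_{\sf F}}+\|u-v\|^2_{\Theta_{\sf F}})$. The same holds for $\mathsf G$, with the two squared norms replaced by $\|\cdot\|^2_{\Lambda_{\sf G}}-\tau^2\|\cdot\|^2_{\sf restrict}$ and $\|\cdot\|^2_{\Theta_{\sf G}}+\tau^2\|\cdot\|^2_{\sf restrict}$.
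- **(S3)** $\|\partial\mathsf F_v(u)-\partial\mathsf F_v(u')\|\le C_{\sf Lip}+C_{\sf grad}\|u-u'\|$.
- **(S4)** $x^\top\big(K^\top(\Lambda_{\sf F}-\Theta_{\sf F})K+\Lambda_{\sf G}-\Theta_{\sf G}\big)x\ge C_{\sf cvx}\|x\|^2-\tau^2\|x\|^2_{\sf restrict}$ for all $x$, where $C_{\sf cvx}>0$.
- **(S5)** $\mathcal D\subseteq\{\|x\|_{\sf restrict}\le R\}$ and $M=\begin{pmatrix}\mathrm T^{-1}&-K^\top\\-K&\Sigma^{-1}\end{pmatrix}\succ0$.

Let $C_{\sf matrix}$ bound the operator norms of $M$, $M^{-1}$ and the four curvature matrices.

**Corollary 1.** *Assume (S1)–(S5), and let $x^\star$ be any critical point, with multiplier $w^\star$. There are $\lambda_0,\gamma,C>0$, depending only on $C_{\sf matrix},C_{\sf cvx},C_{\sf grad}$, such that Algorithm 1 with preconditioners $\Sigma,\mathrm T$ and $\lambda_t=\lambda_0+\gamma t$ satisfies*

$$\|x_t-x^\star\|\le C\Big(\frac{\mathsf{Init}}{t^2}+\frac{C_{\sf Lip}}t+\tau R\Big)\qquad\text{for all }t\ge1.$$

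*Moreover, every limit point of $(x_t)$ is exactly critical, even when $\tau>0$.*

#### 4.2.4 Constraints inside $\mathsf F$

Under (5) we can drop Assumption 2, so that $\mathsf F$ may take the value $+\infty$.

**Theorem 3.** *Let $K$ be linear. Suppose that Assumption 1, (S1) and (5) hold with $\mu>0$, and that*

$$\|\nabla(\mathsf F-\mathsf F_v)(u)\|\le\beta\|u-v\|,\qquad\|\nabla(\mathsf G-\mathsf G_z)(x)\|\le\beta\|x-z\|$$

*on the respective domains. There are $\lambda_{\min},C$, depending only on $\kappa,\beta,\mu,\sigma$, such that if $\lambda_t=\lambda_0+\gamma t$ with $\lambda_0\ge\lambda_{\min}$ and $0<\gamma\le\min\{1,\mu/3\}$, then*

$$\|x_{t+1}-x^\star\|^2\le C\,\mathsf{Init}^2\,\lambda_0^2/\lambda_t^2+2\varepsilon^2/\gamma\qquad\text{for all }t\ge0.$$

This also covers $\min\{f(x)+g(y):Ax+By=c\}$ when the condition of [2] gives quadratic curvature in both blocks. Use the variable $(x,y)$, rescale the constraint, and take $K=[A\ B]$ with $\mathsf F$ the indicator of $\{c\}$.

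### 4.3 Lower bounds

By a *splitting method* we mean a method that starts from zero vectors and forms new ones using only:

- linear combinations and diagonal scalings;
- proximal maps of positive multiples of $\mathsf F$, $\mathsf F^*$ and $\mathsf G$;
- products with $K$ and $K^\top$.

**Proposition 1.** *Fix $n\ge1$. In each statement below, the problem is convex and satisfies (S1)–(S5) with $\mathsf F_v=\mathsf F$, $\mathsf G_z=\mathsf G$, identity preconditioners, $C_{\sf matrix}=C_{\sf Lip}=2$, $C_{\sf cvx}=1$ and $C_{\sf grad}=0$.*

*(a) For any $\tau,R>0$ there is a problem with a minimizer $x^\star$ and multiplier $w^\star$, where $\|x^\star\|\le1+\tau R$ and $\|w^\star\|\le1$, such that every splitting method using at most $n$ products with $K$ returns a point $\hat x$ with*

$$\|\hat x-x^\star\|^2\ge\frac1{128(n+1)^2}+\tau^2R^2.$$

*(b) For any fixed $\lambda\ge1$ there is a problem with $d=m=1$, $\tau=0$ and minimizer $0$ with the following property. When Algorithm 1 is run with $\lambda_t\equiv\lambda$ from $(x_0,w_0)=(0,1/2)$, every convex combination $\hat x$ of $x_1,\dots,x_n$ satisfies*

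$$|\hat x|\ge\frac1{4(\lambda+1)\sqrt{12\lambda n}}.$$

*The same holds for the first $n$ steps of the inner loop algorithm of [1].*

Thus Corollary 1 is optimal, up to constants, among bounds that hold in every dimension. The term $\tau R$ reflects possible nonuniqueness of $x^\star$. By (b), the rate (2) cannot be improved while the step sizes stay fixed.

## 5 Proofs

The difficulty is that $w_t$ is a subgradient at $v_t$ rather than at $K(x_{t+1})$. These points can be of order $1/\lambda_t$ apart. Since $\mathsf F$ is nonsmooth, this costs $1/\lambda_t$ in objective value, and hence $\lambda_t^{-1/2}$ in distance.

However, the discrepancies telescope, so their average over about $\lambda_t$ steps has order $\lambda_t^{-2}$. To use this, we compare each iterate with a probability distribution on earlier iterates and their proximal points. Only the mean discrepancy under this distribution enters at first order.

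### 5.1 Notation

Put $\rho=64\beta+2$, $\alpha_t=\rho/\lambda_t$ and $c_\kappa=(1-\kappa)/16$. Unless stated otherwise, $C$ denotes a constant depending only on $\kappa,\beta,\Gamma$, which may change from line to line. We always take $\lambda_{\min}\ge2\rho$. Enlarging $\lambda_{\min}$ does not affect these constants.

For $\eta>0$, the Moreau envelope is

$$\mathsf M_\eta(x)=\min_p\Big\{\Phi(p)+\frac\eta2\|x-p\|^2\Big\}.$$

Under Assumption 2 a minimizer exists. We fix one and call it $p_\eta(x)$. Directly from the definition,

$$\begin{gathered}\eta\,(x-p_\eta(x))\in\partial\Phi(p_\eta(x)),\\
\mathsf M_{3\rho/2}(x)-\mathsf M_\rho(x)\ge\tfrac\rho4\|x-p_{3\rho/2}(x)\|^2,\qquad
\mathsf M_{\rho/2}(x)-\Phi_{\min}\ge\tfrac\rho4\|x-p_{\rho/2}(x)\|^2.\end{gathered}\tag{12}$$

Define

$$\begin{gathered}
\Delta_t=x_t-x_{t-1},\qquad k_t=K(x_t)-K(x_{t-1}),\qquad a_t=(w_t-w^\star)/\lambda_t,\\
e_t=v_t-K(x_{t+1}),\qquad q_t=k_t+a_{t-1},\qquad N_t=\|e_t\|^2+\|\Delta_{t+1}\|^2,\\
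B_t=\tfrac12\|a_{t-1}\|^2+\langle a_{t-1},k_t\rangle+\tfrac{1+\kappa}4\|\Delta_t\|^2.
\end{gathered}$$

The $v$ update gives the telescoping identity

$$e_t=\theta_tq_t-q_{t+1}\qquad(t\ge1).\tag{13}$$

Finally, let

$$\mathcal L(z,y)=\mathsf G(z)+\mathsf F(y)-\langle w^\star,y-K(z)\rangle,\qquad
E_t(x)=\varepsilon^2+\frac{D^2+\Gamma^2\|x-x^\star\|^2}{\lambda_t^2}.$$

### 5.2 Lemmas

The three lemmas are proved in Appendix A. The first compares one step with an arbitrary pair $(z,y)$.

**Lemma 1.** *Under Assumption 1, for $t\ge1$ we have $\frac12\|q_t\|^2\le B_t\le\frac12(\|q_t\|^2+N_{t-1})$ and*

$$\langle a_t,e_t\rangle-\tfrac12\|\Delta_{t+1}\|^2\le\theta_t^2B_t-B_{t+1}-c_\kappa N_t.\tag{14}$$

*If Assumption 2 also holds, then for any $(z,y)\in\mathcal D\times\mathbb R^m$, with $e=y-K(z)$,*

$$\begin{aligned}\mathcal L(x_{t+1},v_t)-\mathcal L(z,y)\le{}&\lambda_t\Big[\tfrac12\|x_t-z\|^2-\tfrac12\|x_{t+1}-z\|^2+B_t-B_{t+1}-c_\kappa N_t-\langle a_t,e\rangle\Big]\\
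&+8\beta\big(\|x_{t+1}-z\|^2+\|e\|^2\big)+13\beta(N_t+N_{t-1})+2\varepsilon^2.\end{aligned}\tag{15}$$

The second is an approximate Jensen inequality.

**Lemma 2.** *Suppose that Assumptions 1 and 2 hold, and let $(z,y)$ have a finitely supported distribution on $\mathcal D\times\mathbb R^m$. Put*

$$\bar z=\mathbb Ez,\qquad\bar e=\mathbb E[y-K(z)],\qquad S(x)=\mathbb E\big[\|x-z\|^2+\|y-K(z)\|^2\big],$$

*and choose $\bar w\in\partial\mathsf F_{K(\bar z)}(K(\bar z))$. Then*

$$\mathbb E\mathcal L(z,y)\ge\Phi(\bar z)-\|\bar w-w^\star\|\|\bar e\|-4\beta S(\bar z)-2\varepsilon^2.\tag{16}$$

*For every $x$ and every $\eta>0$ with $\eta\ge8\beta$, we also have*

$$\mathsf M_\eta(x)\le\mathbb E\mathcal L(z,y)+\tfrac\eta2S(x)+\|\bar w-w^\star\|\|\bar e\|+2\varepsilon^2,\tag{17}$$

$$\|\bar w-w^\star\|\le D+2\Gamma\big(\|x-x^\star\|+\sqrt{S(x)}\big).\tag{18}$$

The third lemma is the main step. It constructs a potential whose error term has order $\lambda_t^{-2}$, and it uses no curvature assumption.

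**Lemma 3.** *Suppose that Assumptions 1 and 2 hold. If $\lambda_0\ge\lambda_{\min}(\kappa,\beta,\Gamma)$, there are real numbers $V_t$ such that $V_1\le\mathsf M_\rho(x_1)+C\,\mathsf{Init}^2$ and, for all $t\ge1$,*

$$V_{t+1}\le V_t+\alpha_t\Big[\mathsf M_\rho(x_{t+1})-\max\{V_t,\mathsf M_{3\rho/2}(x_{t+1})\}+CE_t(x_{t+1})\Big],\tag{19}$$

$$V_t\ge\mathsf M_{\rho/2}(x_t)-CE_t(x_t).\tag{20}$$

### 5.3 Critical points (Theorem 1)

By (12), $\mathsf{Gap}(x)^2\le C(\mathsf M_{3\rho/2}(x)-\mathsf M_\rho(x))$. Also $E_t\le\bar D^2/\lambda_t^2$ on $\mathcal D$. Sum (19) over $t\le n$, and use

$$V_1\le\Phi(x^\star)+C\,\mathsf{Init}^2,\qquad V_{n+1}\ge\Phi_{\min}-C\bar D^2.$$

This proves (a).

In (b) we have $\lambda_t\to\infty$. After discarding finitely many steps, we may assume that $\lambda_0\ge\max\{\lambda_{\min},8\Gamma\}$. By (a),

$$\sum_t\mathsf{Gap}(x_{t+1})^2/\lambda_t<\infty.\tag{21}$$

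Put $\ell_t=\|w_t-w^\star\|$. The $v$ update gives $\|v_t-K(x^\star)\|\le2\operatorname{diam}(\mathcal D)+(\ell_t+\ell_{t-1})/\lambda_0$. By (4) and (7), for $t\ge2$,

$$\ell_t\le4\bar D+(\ell_t+2\ell_{t-1}+\ell_{t-2})/8.$$

Hence $(w_t)$ is bounded. By (6), $\mathsf F$ is bounded on bounded sets, so $\mathsf G=\Phi-\mathsf F\circ K$ is bounded below. Inequality (24) of Appendix A.1 now gives, for each $z\in\mathcal D$, a constant $C_z>0$ such that

$$\|x_{t+1}-z\|^2\le\|x_t-z\|^2+C_z/\lambda_t\qquad(t\ge1).$$

Suppose that a limit point $\hat x$ has $\mathsf{Gap}(\hat x)=4r>0$. Choose $z\in\mathcal D$ with $\|z-\hat x\|<r$. There are infinitely many $s$ with $\|x_s-z\|\le r$. For such an $s$, and any $t\ge s$ with $\sum_{j=s}^t\lambda_j^{-1}\le3r^2/C_z$, we have $\|x_{t+1}-z\|\le2r$. Since $\mathsf{Gap}$ is 1-Lipschitz, this implies $\mathsf{Gap}(x_{t+1})\ge r$.

The numbers $\lambda_j^{-1}$ tend to zero and have infinite sum. So arbitrarily late tails of (21) are at least $2r^4/C_z$, a contradiction. Therefore $\mathsf{Gap}(\hat x)=0$.

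Finally, (16) with $y=K(z)$ shows that $\Phi+4\beta\|\cdot\|^2$ is convex. It is also lower semicontinuous, so the graph of $\partial\Phi$ is closed, and $0\in\partial\Phi(\hat x)$. ∎

### 5.4 Main guarantee (Theorem 2)

In this proof, constants may also depend on $\mu$. Set

$$c_0=\min\Big\{1,\frac\rho{8(1+2\rho/\mu)^2}\Big\},\qquad\omega=\frac{c_0}{4\rho},\qquad\delta=\frac{c_0}{16}.$$

Fix $x$, write $r=\|x-x^\star\|$, and let $\eta\le2\rho$. Applying (8) at $p_\eta(x)$, with the subgradient in (12), gives

$$r\le(1+2\rho/\mu)\|x-p_\eta(x)\|+\varepsilon.$$

Thus $\frac\rho4\|x-p_\eta(x)\|^2\ge c_0r^2-2\varepsilon^2$. Also, (8) places every global minimizer within $\varepsilon$ of $x^\star$. Together with (12), these facts yield

$$\begin{gathered}\mathsf M_{3\rho/2}(x)-\mathsf M_\rho(x)\ge c_0r^2-2\varepsilon^2,\qquad\mathsf M_{\rho/2}(x)-\Phi_{\min}\ge c_0r^2-2\varepsilon^2,\\
\mathsf M_\rho(x)-\Phi_{\min}\le\rho r^2+\rho\varepsilon^2.\end{gathered}\tag{22}$$

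Put $W_t=V_t-\Phi_{\min}$, $r_t=\|x_t-x^\star\|$ and $b_t=\varepsilon^2+D^2/\lambda_t^2$. The maximum in (19) is at least $\omega V_t+(1-\omega)\mathsf M_{3\rho/2}(x_{t+1})$. By (22), the bracket in (19) is therefore at most

$$-\omega W_t+\Big(\omega\rho-(1-\omega)c_0+\frac{C\Gamma^2}{\lambda_t^2}\Big)r_{t+1}^2+Cb_t.$$

Since $\omega\rho=c_0/4$ and $\omega\le1/2$, the coefficient of $r_{t+1}^2$ is nonpositive once $\lambda_{\min}$ is large enough. As $\omega\alpha_t=4\delta/\lambda_t$, there is a constant $A>0$ with

$$W_{t+1}\le\Big(1-\frac{4\delta}{\lambda_t}\Big)W_t+\frac{2\delta A}{\lambda_t}b_t.$$

The condition $\lambda_{t+1}\le\lambda_t+\delta$ gives $b_{t+1}\ge(1-2\delta/\lambda_t)b_t$. Subtracting, we obtain

$$W_{t+1}-Ab_{t+1}\le\Big(1-\frac{4\delta}{\lambda_t}\Big)(W_t-Ab_t).$$

By Lemma 3 and (22), $W_1\le C(\mathsf{Init}^2+\varepsilon^2)$. Iterating the last display gives

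$$W_t\le C\,\mathsf{Init}^2\exp\Big\{-4\delta\sum_{s=1}^{t-1}\frac1{\lambda_s}\Big\}+Cb_t.\tag{23}$$

On the other hand, (20) and (22) give $W_t\ge\frac{c_0}2r_t^2-Cb_t$ for large enough $\lambda_{\min}$. This and (23) prove (10). For the linear schedule, $\sum_{s=1}^{t-1}\lambda_s^{-1}\ge\gamma^{-1}\log(\lambda_t/\lambda_1)$, which gives (11). ∎

### 5.5 Constraints inside $\mathsf F$ (Theorem 3)

Here a single multiplier is available, so we can adapt the argument of [4]. Constants depend on $\kappa,\beta,\mu,\sigma$. For $t\ge1$, the $x$ update and (4) give

$$-K^\top w_t-\lambda_t\Delta_{t+1}+g_1\in\partial\mathsf G(x_{t+1}),\qquad w_t+g_2\in\partial\mathsf F(v_t),$$

where $\|g_1\|\le\beta\|\Delta_{t+1}\|$ and $\|g_2\|\le\beta\|v_t-v_{t-1}\|=\beta\|e_t+k_{t+1}-e_{t-1}\|$. With $h=x_{t+1}-x^\star$, condition (5) becomes

$$\mu\|h\|^2-\sigma\|e_t\|^2-\varepsilon^2\le\lambda_t\big(\langle a_t,e_t\rangle-\langle h,\Delta_{t+1}\rangle\big)+\langle h,g_1+K^\top g_2\rangle+\langle e_t,g_2\rangle.$$

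The last two terms sum to at most $\frac\mu2\|h\|^2+C(N_t+N_{t-1})$. Also,

$$-2\langle h,\Delta_{t+1}\rangle=\|x_t-x^\star\|^2-\|h\|^2-\|\Delta_{t+1}\|^2.$$

Dividing by $\lambda_t$ and applying (14), we get

$$\tfrac12\Big(1+\frac\mu{\lambda_t}\Big)\|h\|^2+B_{t+1}+c_\kappa N_t\le\tfrac12\|x_t-x^\star\|^2+\theta_t^2B_t+\frac{C(N_t+N_{t-1})+\varepsilon^2}{\lambda_t}.$$

Take $\lambda_{\min}\ge\max\{1,8C/c_\kappa\}$, and define

$$P_t=\tfrac12(1+\mu/\lambda_{t-1})\|x_t-x^\star\|^2+B_t+\tfrac{c_\kappa}2N_{t-1}.$$

We have $\theta_t\ge1/2$, and $\gamma\le\min\{1,\mu/3\}$ gives $\theta_t^2(1+\mu/\lambda_{t-1})\ge1$. Hence $P_{t+1}\le\theta_t^2P_t+\varepsilon^2/\lambda_t$. Multiplying by $\lambda_t^2$ and summing,

$$\lambda_t^2P_{t+1}\le\lambda_0^2P_1+\varepsilon^2\sum_{s=1}^t\lambda_s\le\lambda_0^2P_1+\varepsilon^2\lambda_t^2/\gamma.$$

The result follows from $P_1\le C\,\mathsf{Init}^2$ and $\|x_{t+1}-x^\star\|^2\le2P_{t+1}$. ∎

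## 6 Discussion

Under the hypotheses of [1], the best dimension-free error bound for splitting methods has order $1/t+\tau R$, and the last iterate of MOCCA attains it. Only the overall objective needs curvature. Theorem 2 also covers nonlinear maps $K$, an extension proposed in the discussion of [1].

We have not optimized the dependence of the constants on $\beta/\mu$, and we have not tested the schedule numerically. Theorem 3 does not contain every case of [2]. That paper also allows one-sided Hessian bounds, curvature that weakens far from the solution, and a general matrix $B$ with curvature in only one block. We do not know whether the order $1/t$ is attainable in all of those cases.

## A Proofs of lemmas

### A.1 Proof of Lemma 1

We have $B_t=\frac12\|q_t\|^2-\frac12\|k_t\|^2+\frac{1+\kappa}4\|\Delta_t\|^2$. Since $\|k_t\|\le\kappa\|\Delta_t\|$ and $2\kappa^2\le1+\kappa\le2$, the bounds on $B_t$ follow.

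Let $s_t=a_t-\theta_ta_{t-1}$, so that $e_t=\theta_tk_t-k_{t+1}-s_t$ by (13). Using $2\langle a_t,s_t\rangle=\|a_t\|^2-\theta_t^2\|a_{t-1}\|^2+\|s_t\|^2$, we obtain the identity

$$\begin{aligned}\langle a_t,e_t\rangle-\tfrac12\|\Delta_{t+1}\|^2={}&\theta_t^2B_t-B_{t+1}+\theta_t\langle s_t,k_t\rangle-\tfrac12\|s_t\|^2\\&-\tfrac{1+\kappa}4\theta_t^2\|\Delta_t\|^2-\tfrac{1-\kappa}4\|\Delta_{t+1}\|^2.\end{aligned}$$

Now $\theta_t\langle s_t,k_t\rangle\le\frac\kappa2(\|s_t\|^2+\theta_t^2\|\Delta_t\|^2)$. The last four terms therefore sum to at most

$$-\tfrac{1-\kappa}4\big(\|s_t\|^2+\theta_t^2\|\Delta_t\|^2+\|\Delta_{t+1}\|^2\big).$$

The sum in parentheses is at least $N_t/4$, which proves (14).

The objective in the $x$ update is $\lambda_t$-strongly convex. Compare its values at $x_{t+1}$ and $z$, and apply the last two lines of (6) at both points. This gives

$$\begin{aligned}\mathsf G(x_{t+1})-\mathsf G(z)+\langle w_t,K(x_{t+1})-K(z)\rangle\le{}&\tfrac{\lambda_t}2\big(\|x_t-z\|^2-\|x_{t+1}-z\|^2-\|\Delta_{t+1}\|^2\big)\\&+2\beta\|\Delta_{t+1}\|^2+2\beta\|x_t-z\|^2+2\varepsilon^2.\end{aligned}\tag{24}$$

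By (4) and the first line of (6),

$$\mathsf F(v_t)-\mathsf F(y)-\langle w_t,v_t-y\rangle\le\beta\|v_t-v_{t-1}\|^2+\beta\|y-v_{t-1}\|^2.$$

The two left sides add up to $\mathcal L(x_{t+1},v_t)-\mathcal L(z,y)-\lambda_t\langle a_t,e_t-e\rangle$. On the right, use

$$\begin{aligned}
\|x_t-z\|^2&\le2\|x_{t+1}-z\|^2+2N_t,\\
\|v_t-v_{t-1}\|^2&\le3(N_t+N_{t-1}),\\
\|y-v_{t-1}\|^2&\le4\big(\|e\|^2+\|x_{t+1}-z\|^2+N_t+N_{t-1}\big).
\end{aligned}$$

Applying (14) and $\theta_t^2B_t\le B_t$ gives (15). ∎

### A.2 Proof of Lemma 2

By (6) and convexity of $\mathsf G_{\bar z}$,

$$\mathbb E\mathsf G(z)\ge\mathsf G(\bar z)-\beta S(\bar z)-2\varepsilon^2.$$

By (6), the choice of $\bar w$, and $\mathbb E\|y-K(\bar z)\|^2\le2S(\bar z)$,

$$\mathbb E\mathsf F(y)\ge\mathsf F(K(\bar z))+\langle\bar w,\bar e\rangle+\mathbb E\langle\bar w,K(z)-K(\bar z)\rangle-2\beta S(\bar z).$$

The last line of (6) and $\mathbb E[z-\bar z]=0$ show that the remaining expectation is at least $-\beta S(\bar z)$. Adding the two bounds and subtracting $\langle w^\star,\bar e\rangle$ proves (16).

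For (17), use $S(x)=S(\bar z)+\|x-\bar z\|^2$ and $\mathsf M_\eta(x)\le\Phi(\bar z)+\frac\eta2\|x-\bar z\|^2$. For (18), use (7) with $u=v=K(\bar z)$, together with $\|x-\bar z\|^2\le S(x)$. ∎

### A.3 Proof of Lemma 3

**The potential.** Write $p_t=p_\rho(x_t)$, and let $[z,y]$ denote the point mass at $(z,y)$. Define probability distributions by $\pi_1=[p_1,K(p_1)]$ and

$$\pi_{t+1}=(1-2\alpha_t)\pi_t+\alpha_t[x_{t+1},v_t]+\alpha_t[p_{t+1},K(p_{t+1})].$$

Let $\bar e_t,\bar w_t,S_t(\cdot)$ be the objects of Lemma 2 for $\pi_t$, and let $f_t=\mathbb E_{\pi_t}\mathcal L$. Set

$$U_t=f_t+\tfrac\rho2S_t(x_t),\qquad\nu_t=\frac{\lambda_{t-1}}\rho\bar e_t+q_t,$$

$$V_t=U_t+\rho B_t+\|\nu_t\|^2+\tfrac{\rho c_\kappa}2N_{t-1}.$$

Since $U_1=\mathsf M_\rho(x_1)$ and $\nu_1=q_1$, the bound on $V_1$ holds.

**Step 1: the mean discrepancy.** We have $\bar e_{t+1}=(1-2\alpha_t)\bar e_t+\alpha_te_t$. With $\chi_t=(\lambda_t-2\rho)/\lambda_{t-1}$, identity (13) turns this into

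$$\nu_{t+1}=\chi_t\nu_t+(\theta_t-\chi_t)q_t.$$

Assumption 1 and $\rho\ge2$ give

$$0\le1-2\alpha_t\le\chi_t\le1-\tfrac32\alpha_t\le\theta_t\le1.$$

The two coefficients in the recursion are thus nonnegative and sum to at most one. By convexity,

$$\|\nu_{t+1}\|^2\le(1-\tfrac32\alpha_t)\|\nu_t\|^2+2\alpha_t\|q_t\|^2.\tag{25}$$

Since $\theta_t\ge1/2$ and $\theta_tq_t=e_t+k_{t+1}+a_t$, we also have

$$\lambda_t\|\bar e_t\|\le2\rho(\|\nu_t\|+\|q_t\|),\qquad\|q_t\|^2\le12(N_t+\|a_t\|^2).\tag{26}$$

**Step 2: one step of the potential.** Abbreviate

$$x=x_{t+1},\qquad S=S_t(x),\qquad\bar N=N_t+N_{t-1},\qquad H=f_t+\tfrac{3\rho}4S.$$

The definition of $\pi_{t+1}$ gives

$$U_{t+1}=f_t+\tfrac\rho2S+\alpha_t\big(\mathcal L(x,v_t)-f_t\big)+\alpha_t\big[\mathsf M_\rho(x)-f_t-\rho S+\tfrac\rho2\|e_t\|^2\big].$$

Average (15) over $\pi_t$ and multiply by $\alpha_t$. Since $\alpha_t\lambda_t=\rho$, the result is

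$$\begin{aligned}\alpha_t\big(\mathcal L(x,v_t)-f_t\big)\le{}&\tfrac\rho2\big(S_t(x_t)-S\big)+\rho(B_t-B_{t+1}-c_\kappa N_t)\\&+\alpha_t\big[\lambda_t\|a_t\|\|\bar e_t\|+8\beta S+13\beta\bar N+2\varepsilon^2\big].\end{aligned}$$

Combine these two displays with (25) and $8\beta\le\rho/8$:

$$\begin{aligned}V_{t+1}\le V_t-\tfrac{\rho c_\kappa}2\bar N+\alpha_t\Big[&\mathsf M_\rho(x)-H-\tfrac\rho8S-\tfrac32\|\nu_t\|^2\\&+\lambda_t\|a_t\|\|\bar e_t\|+C\big(\|q_t\|^2+\bar N+\varepsilon^2\big)\Big].\end{aligned}\tag{27}$$

**Step 3: a lower bound on $H$.** The inequality $\|x_t-z\|^2\le\frac32\|x-z\|^2+3\|\Delta_{t+1}\|^2$ gives $U_t\le H+\frac{3\rho}2N_t$. Using also the upper bound on $B_t$, and (17) with $\eta=3\rho/2$, we find

$$\max\{V_t,\mathsf M_{3\rho/2}(x)\}\le H+\|\nu_t\|^2+\|\bar w_t-w^\star\|\|\bar e_t\|+C\big(\|q_t\|^2+\bar N+\varepsilon^2\big).\tag{28}$$

**Step 4: absorbing the errors.** Let $J=\|a_t\|+\|\bar w_t-w^\star\|/\lambda_t$. The terms containing $\bar e_t$ in (27) and (28) sum to $\lambda_tJ\|\bar e_t\|$. By (26) and Young's inequality,

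$$\lambda_tJ\|\bar e_t\|+C\|q_t\|^2\le\tfrac12\|\nu_t\|^2+C(J^2+\bar N).$$

Both $v_t$ and $v_{t-1}$ lie within $\|x-x^\star\|+2\sqrt{\bar N}$ of $K(x^\star)$. Thus (4), (7) and (18) give

$$J^2\le CE_t(x)+C(S+\bar N)/\lambda_t^2.$$

Substituting (28) and these two bounds into (27), the terms in $\|\nu_t\|^2$ cancel, and we obtain

$$\begin{aligned}V_{t+1}\le V_t&+\alpha_t\Big[\mathsf M_\rho(x)-\max\{V_t,\mathsf M_{3\rho/2}(x)\}+CE_t(x)\Big]\\&-\Big(\frac{\rho c_\kappa}2-C\alpha_t\Big)\bar N-\alpha_t\Big(\frac\rho8-\frac C{\lambda_t^2}\Big)S.\end{aligned}$$

The second line is nonpositive for large enough $\lambda_{\min}$. This proves (19).

**Step 5: a lower bound on $V_t$.** Apply (17) at $x_t$ with $\eta=\rho/2$, and use $\rho B_t\ge\|q_t\|^2$:

$$V_t\ge\mathsf M_{\rho/2}(x_t)+\tfrac\rho4S_t(x_t)+\|q_t\|^2+\|\nu_t\|^2-\|\bar w_t-w^\star\|\|\bar e_t\|-2\varepsilon^2.$$

By (26), Young's inequality and (18),

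$$\|\bar w_t-w^\star\|\|\bar e_t\|\le\|q_t\|^2+\|\nu_t\|^2+CE_t(x_t)+CS_t(x_t)/\lambda_t^2.$$

This proves (20) for large enough $\lambda_{\min}$. ∎

## B Proof of Corollary 1

Make the change of variables of Section 1.1.1. The eigenvalues of $\Sigma$ and $\mathrm T$ lie in $[C_{\sf matrix}^{-1},C_{\sf matrix}]$, and (S5) gives

$$\|\Sigma^{1/2}K\mathrm T^{1/2}\|\le1-C_{\sf matrix}^{-2}.$$

The constants change only by factors depending on $C_{\sf matrix}$. We may therefore assume identity preconditioners and Assumption 1. Adding constants to the approximations does not affect the algorithm, so we also assume $\mathsf F_v(v)=\mathsf F(v)$ and $\mathsf G_z(z)=\mathsf G(z)$.

**Domains and subgradients.** For any $u$, the points $u_s=\mathsf{Prox}_{s\mathsf F_v}(u)$ stay bounded as $s\downarrow0$. By (S3), so do the subgradients $(u-u_s)/s$, and hence $u_s\to u$. The domain of $\mathsf F_v$ is thus dense and convex, so it equals $\mathbb R^m$.

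By (S1), $\Phi$ is lower semicontinuous. Its domain is bounded, so it attains its minimum. By (S1) and the convex sum and chain rules [16, Theorems 23.8–23.9], which apply because $\mathsf F_v$ is finite,

$$\partial\Phi(x)=K^\top\partial\mathsf F_{Kx}(Kx)+\partial\mathsf G_x(x).$$

Our critical points are therefore those of [1]. The multiplier satisfies $w^\star\in\partial\mathsf F_{Kx^\star}(Kx^\star)$ and $\xi^\star:=-K^\top w^\star\in\partial\mathsf G_{x^\star}(x^\star)$. By (S1), for all $v$ and $z$,

$$w^\star-\nabla(\mathsf F-\mathsf F_v)(Kx^\star)\in\partial\mathsf F_v(Kx^\star),\qquad\xi^\star-\nabla(\mathsf G-\mathsf G_z)(x^\star)\in\partial\mathsf G_z(x^\star).\tag{29}$$

**Assumption 2.** The mean value theorem, (S2) and (S5) give

$$|\mathsf F(u)-\mathsf F_v(u)|\le\|u-v\|^2_{\Theta_{\sf F}},\qquad|\mathsf G(x)-\mathsf G_z(x)|\le\|x-z\|^2_{\Theta_{\sf G}}+4\tau^2R^2.$$

Taking $y$ in (S2) parallel to the gradient, with $\|y\|=\|u-v\|$, gives $\|\nabla(\mathsf F-\mathsf F_v)(u)\|\le\|\Theta_{\sf F}\|\|u-v\|$. Then (29) and (S3) yield (7), with $D=C_{\sf Lip}$ and $\Gamma=\max\{C_{\sf grad},\|\Theta_{\sf F}\|\}$.

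**Assumption 3.** Let $g=K^\top w+\xi$, where $w\in\partial\mathsf F_{Kx}(Kx)$ and $\xi\in\partial\mathsf G_x(x)$. Put $h=x-x^\star$. Using (29) with $(v,z)=(Kx,x)$, and then (S2),

$$\begin{aligned}\langle Kh,w-w^\star\rangle&\ge\|Kh\|^2_{\Lambda_{\sf F}}-\|Kh\|^2_{\Theta_{\sf F}},\\
\langle h,\xi-\xi^\star\rangle&\ge\|h\|^2_{\Lambda_{\sf G}}-\|h\|^2_{\Theta_{\sf G}}-2\tau^2\|h\|^2_{\sf restrict}.\end{aligned}$$

Adding these and using (S4) and (S5) gives $\langle g,h\rangle\ge C_{\sf cvx}\|h\|^2-12\tau^2R^2$, which has the form (9).

Assumptions 2 and 3 thus hold with $\mu=C_{\sf cvx}$ and $\varepsilon=\tau R\max\{2,\sqrt{12/C_{\sf cvx}}\}$. The rate follows from (11), with $\lambda_0=\lambda_{\min}$ and $\gamma=\delta$.

**Limit points.** By equivalence of norms, (S2) also gives (6) with $\varepsilon=0$ and a larger, possibly dimension-dependent, $\beta$. Theorem 1(b) places no lower bound on $\lambda_0$, so it applies to the same sequence. ∎

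## C Proof of Proposition 1

**(a)** We use the classical chain construction; see Nesterov [14], and Ouyang and Xu [15] for saddle point problems. Let $m=2n+2$ and $a=m^{-3/2}/4$. Write $x=(y,s)\in\mathbb R^m\times\mathbb R$, and define

$$\|x\|_{\sf restrict}=\max\{R\|y\|,|s|/\tau\},\qquad\mathcal D=\{\|x\|_{\sf restrict}\le R\}.$$

With $y_0=0$ and $\mathbf e_1$ the first basis vector, let

$$\mathsf G(x)=\tfrac12\|y\|^2\ \text{on }\mathcal D,\qquad(Kx)_i=\frac{y_i-y_{i-1}}4,\qquad\mathsf F(u)=\Big\|u-\frac a4\mathbf e_1\Big\|.$$

Then $\|K\|\le1/2$. Conditions (S1)–(S5) hold with $\Lambda_{\sf G}=\operatorname{diag}(\mathbf I_m,0)$ and the other three curvature matrices equal to zero.

Take $x^\star=(a\mathbf 1,\tau R)$ and $w_i^\star=-4a(m+1-i)$. Then $Kx^\star=\frac a4\mathbf e_1$, $\|w^\star\|\le1$ and $K^\top w^\star=(-a\mathbf 1,0)$. So $x^\star$ is a minimizer with multiplier $w^\star$.

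Consider vectors supported on their first $j\ge1$ coordinates. Every permitted operation preserves this property, except that a product with $K$ may increase $j$ by one. The output is therefore supported on its first $n+1$ coordinates, and

$$\|\hat x-x^\star\|^2\ge(n+1)a^2+\tau^2R^2=\frac1{128(n+1)^2}+\tau^2R^2.$$

**(b)** Let $\mathsf F(u)=|u|$, $\mathsf G(x)=x^2/2$ on $[-1,1]$, and $K=k=(12\lambda n)^{-1/2}$. If $x\in[-k,0]$ and $w\in[1/4,3/4]$, one step gives

$$x'=\frac{\lambda x-kw}{\lambda+1}\in\Big[-k,-\frac k{4(\lambda+1)}\Big],\qquad|w'-w|\le\lambda k|2x'-x|\le\frac1{4n}.$$

By induction, after $t\le n$ steps we have $|w_t-1/2|\le t/(4n)$, and $x_1,\dots,x_t$ lie in the displayed interval. Both properties are preserved when the current pair is replaced by an average of iterates computed so far, as happens at the end of an inner loop. ∎
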